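\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb C}
\newcommand{\sph}{\widehat{\mathbb C}}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Potts models and percolation on hierarchical lattices:\\
natural boundaries and oscillating critical amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ferromagnetic $q$-state Potts model on the hierarchical lattice generated by an arbitrary non-degenerate two-terminal graph. Renormalization allows the critical amplitudes of the free energy to be log-periodic, but does not force them to oscillate. We prove that they do oscillate, for every such lattice, every $q>1$ and on both sides of the transition. The exponential decay rate of their Fourier coefficients is determined exactly by the angle at which the complex singularities approach the critical point. This establishes the picture put forward by Derrida, Itzykson and Luck in 1984. The proof shows that the free energy of each phase has a natural boundary. We also treat the number of clusters in bond percolation, and the spontaneous magnetization of the Ising model on Migdal--Kadanoff lattices.
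\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite connected graph with $s$ vertices and $m$ edges, in which two vertices are marked as terminals. Let $\Gamma_0$ be a single edge, and obtain $\Gamma_{n+1}$ by replacing each edge of $\Gamma_n$ with a copy of $\Gamma$, attached at its terminals. We assume throughout that
\begin{itemize}
\item[(H1)] every edge of $\Gamma$ lies on a self-avoiding path between the terminals;
\item[(H2)] the distance $\ell$ between the terminals, and the least number $c$ of edges whose removal separates them, are both at least $2$.
\end{itemize}
If $\Gamma$ consists of $c$ parallel paths of length $\ell$ we get a Migdal--Kadanoff lattice, and $c=\ell=2$ is the diamond lattice. For $q>0$ and $v>0$ the Potts partition function and the free energy per edge are
\begin{equation}\label{Z}
Z_n(v):=\sum_{S\subset E(\Gamma_n)}q^{k(S)}v^{|S|},\qquad f(v):=\lim_{n\to\infty}m^{-n}\log Z_n(v).
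\end{equation}
Here $k(S)$ is the number of components of the spanning subgraph with edge set $S$, and $\log(1+v)$ is the coupling constant.

The free energy satisfies an exact renormalization equation
\begin{equation}\label{RG}
mf(v)=\log U(v)+f(R(v)),
\end{equation}
with $U$ a polynomial and $R$ a rational function. For $q>1$ the map $R$ has a single positive fixed point $v_c$, the critical point, and $\lambda:=R'(v_c)>1$. In a local coordinate $z=v-v_c+O((v-v_c)^2)$ that turns $R$ into the dilation $z\mapsto\lambda z$, the singular part of $f$ for $\pm z>0$ is
\begin{equation}\label{sing}
|z|^{\psi}A_\pm(\log|z|),\qquad \psi:=\frac{\log m}{\log\lambda},
\end{equation}
with an extra logarithmic term if $\psi$ is an integer. The critical amplitudes $A_\pm$ have period $\log\lambda$, so
\begin{equation}\label{Fourier}
A_\pm(x)=\sum_{n\in\mathbb Z}a_n^\pm\,{\rm e}^{2\pi{\rm i}nx/\log\lambda}.
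\end{equation}

We address two questions: (i) can $A_+$ or $A_-$ be constant, and (ii) what governs the size of the coefficients $a_n^\pm$? Our main result, Theorem~\ref{thm:amp}, is that for every $\Gamma$ and every $q>1$,
\begin{equation}\label{law}
\limsup_{n\to\infty}|a_n^\pm|^{1/n}=\exp\left(-\frac{2\pi\theta_\pm}{\log\lambda}\right)>0 .
\end{equation}
Here $\theta_\pm\in(0,\pi)$ is the angle between the half-line $\pm(v-v_c)>0$ and an explicit set $\Sigma$ of complex singularities. For Migdal--Kadanoff lattices $\Sigma$ is the Julia set of $R$. In particular, each amplitude has infinitely many nonzero harmonics.

The upper bound in \eqref{law} follows at once from analyticity in a sector. The lower bound is the difficult part. Iterating \eqref{RG} expresses $f$ as a series, and one has to exclude that the singularities of its terms cancel. Complete cancellation does occur for $q=1$, where $f(v)=\log(1+v)$. Our method is to lift $R$ to the Riemann surface of $f'$. If this surface is hyperbolic, the Schwarz lemma gives a natural boundary. If it is not, the derivative of \eqref{RG} has a rational solution, and a count of residues shows that $q=1$.

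Hierarchical lattices are the standard exactly solvable example of discrete scale invariance. The terms of \eqref{Fourier} with $n\ne0$ are the complex critical exponents of the physics literature; see Sornette \cite{Sornette}. They are typically so small as to be hard to detect numerically, and a computation covers only one lattice and one value of $q$ at a time.
\\

\noindent
{\bf Related literature}.
That renormalization permits periodic amplitudes was observed by Nauenberg \cite{Nauenberg}. Hierarchical lattices go back to Berker and Ostlund \cite{BO} and Griffiths and Kaufman \cite{GK}. Derrida et al.\ \cite{DSI} identified the limit set of partition function zeros on the diamond lattice with a Julia set. Derrida, Itzykson and Luck \cite{DIL} computed the oscillations for the Potts model on that lattice and related their size to the geometry of this set; \eqref{law} is a rigorous and general form of that relation. Costin and Giacomin \cite{CG} made the link with the Julia set rigorous for the hierarchical pinning model, whose renormalization map is a polynomial. Derrida and Giacomin \cite{DG} computed amplitudes perturbatively for maps close to a monomial. The closest rigorous work on spin systems is by Bleher and Lyubich \cite{BL}. For the Ising model on diamond-type lattices they found the singularity of the low-temperature free energy at almost every boundary point of its basin, so that case of Theorem~\ref{thm:nb} is contained in their work. We know of no earlier result for general lattices and general $q$.

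As for technique, Theorem~\ref{thm:dich} is an analogue, for first-order equations over a rational map, of Rand\'e's theorem that a Mahler function is rational or has a natural boundary \cite{Rande,BCR}. The use of roots of unity in Step 3 of its proof is borrowed from that theory. Semiconjugacies of rational maps, which arise in the same proof, are a classical subject; see Eremenko \cite{Eremenko}. Di Vizio et al.\ \cite{DFM} study differential transcendence for equations of the same type.
\\

\noindent
{\bf Organization of the paper}.
In Section~\ref{sec:free} we derive \eqref{RG} and continue its solution into the complex plane. Section~\ref{sec:dich} contains the general result on analytic continuation. We apply it to the Potts model in Section~\ref{sec:potts}, and to percolation and the magnetization in Section~\ref{sec:other}. Some remaining questions are listed in Section~\ref{sec:further}.

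\section{The free energy}\label{sec:free}

In this section we solve \eqref{RG} by iteration and locate the poles of $f'$. We write $R^n$ for the $n$th iterate of $R$, and $\deg_xR$ for the local degree of $R$ at $x$.

We use standard facts on rational maps of degree $d\ge2$, all of which can be found in Milnor \cite{Milnor}. The Julia set $J$ has no isolated points, and it contains the repelling fixed points and the boundary of every attracting basin. A finite set $F$ with $R^{-1}(F)\subset F$ has at most two points. These are called exceptional; they have local degree $d$ and period at most $2$. If there are two of them, they are the only critical points. Every non-exceptional point has infinitely many iterated preimages.

By (H1) and (H2), $\Gamma$ has no loops and no bridges, and $s\ge3$. Menger's theorem gives $\ell c\le m$, so $\ell<m$ and $c<m$. Let $\mathcal C$ be the family of sets $S\subset E(\Gamma)$ that connect the terminals, and put
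\begin{equation}\label{UV}
U(v):=\sum_{S\notin\mathcal C}q^{k(S)-2}v^{|S|},\qquad
V(v):=\sum_{S\in\mathcal C}q^{k(S)-1}v^{|S|},\qquad R:=\frac VU .
\end{equation}
Then $U(0)=q^{s-2}$ and $\deg U=m-c$, while $V$ has a zero of order $\ell$ at $0$. Since $\Gamma$ has no bridges,
\begin{equation}\label{Vtop}
V(v)=v^m+mv^{m-1}+\cdots .
\end{equation}
Hence $0$ and $\infty$ are superattracting fixed points of $R$, of local degrees $\ell$ and $c$. Their immediate basins are denoted by $\B_-$ (high temperature) and $\B_+$ (low temperature). Let $\mathcal W\subset\C\setminus\{0\}$ be the set of common zeros of $U$ and $V$, and define
\begin{equation}\label{Sigma}
\Sigma:=J\cup\bigcup_{n\ge0}R^{-n}(\mathcal W).
\end{equation}

Each copy of $\Gamma$ in $\Gamma_{n+1}$ contributes a factor $V$ if it connects its terminals and a factor $U$ if it does not. Therefore $Z_{n+1}(v)=U(v)^{m^n}Z_n(R(v))$, and iteration gives
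\[
m^{-n}\log Z_n(v)=\sum_{j=0}^{n-1}\frac{\log U(R^j(v))}{m^{j+1}}+\frac{\log(q^2+qR^n(v))}{m^n}.
\]
For $v>0$ we have $\log(1+R^n(v))=O(c^n)$, and $c<m$. So the last term tends to zero and
\begin{equation}\label{series1}
f(v)=\sum_{j=0}^\infty\frac{\log U(R^j(v))}{m^{j+1}},
\end{equation}
which implies \eqref{RG}. Put $V^*(v):=V(v)/v^m$, so that $\log U=m\log v-\log R+\log V^*$. If $v>0$ and $R^n(v)\to\infty$, the first two terms telescope in \eqref{series1}, and
\begin{equation}\label{series2}
f(v)=\log v+\sum_{j=0}^\infty\frac{\log V^*(R^j(v))}{m^{j+1}}.
\end{equation}

Since $U(0)\neq0$ and $V^*(\infty)=1$, the termwise derivatives of \eqref{series1} and \eqref{series2} converge to meromorphic functions $\phi_-$ on $\B_-$ and $\phi_+$ on $\B_+$, respectively. Indeed, on a compact subset of the basin all but finitely many of the logarithms are holomorphic and uniformly bounded. Orbits in $\B_-$ avoid $\infty$, so $U$ can vanish along them only at points of $\mathcal W$. Orbits in $\B_+$ avoid $0$, so the same holds for $V^*$. Each such zero contributes a positive residue, so these poles cannot cancel.

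Finally let $q\ge1$, and let $\prob$ be the measure on subsets of $E(\Gamma)$ with weights proportional to $q^{k(S)}v^{|S|}$. The function $|S|-1_{\{S\in\mathcal C\}}+1_{\{S=\emptyset\}}$ is increasing in $S$, because $\ell\ge2$. By the FKG inequality \cite[Thm.~3.8]{Grimmett}, its conditional mean given $\mathcal C$ is at least its conditional mean given $\mathcal C^c$. This gives a version of the Moore--Shannon inequality \cite{MS}:
\[
\frac{vR'(v)}{R(v)}=\E\big[|S|\,\big|\,\mathcal C\big]-\E\big[|S|\,\big|\,\mathcal C^c\big]\ge1+\prob(S=\emptyset\mid\mathcal C^c)>1 .
\]
Thus $R(v)/v$ increases strictly from $0$ to $\infty$ on $(0,\infty)$. We collect these facts.

\begin{proposition}\label{prop:free}
Let $q>0$. The function $\phi_\pm$ is meromorphic on $\B_\pm$ and equals $f'$ on $\B_\pm\cap(0,\infty)$. Its poles are exactly the points of $\Sigma\cap\B_\pm$, and it solves
\begin{equation}\label{RGder}
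m\phi(v)=R'(v)\,\phi(R(v))+\frac{U'(v)}{U(v)} .
\end{equation}
If $q\ge1$, then $R$ has a unique positive fixed point $v_c$. It satisfies $\lambda=R'(v_c)>1$, $(0,v_c)\subset\B_-$ and $(v_c,\infty)\subset\B_+$.
\end{proposition}

\noindent
{\bf Remark 1.}
For a path of length $\ell$ the polynomials \eqref{UV} are $U_1=((q+v)^\ell-v^\ell)/q$ and $V_1=v^\ell$. For a Migdal--Kadanoff lattice, $U=U_1^c$ and $V=(U_1+V_1)^c-U_1^c$. These are coprime, so $\Sigma=J$.

\section{Analytic continuation of solutions}\label{sec:dich}

In this section $R$ is any rational map of degree $d\ge2$ with a superattracting fixed point $v_*$, and $\B$ is the immediate basin of $v_*$. Let $a\not\equiv0$ and $b$ be rational functions, and let $\phi$ be a meromorphic function on $\B$ such that
\begin{equation}\label{general}
\phi(v)=a(v)\,\phi(R(v))+b(v).
\end{equation}
We say that $\partial\B$ is a \emph{natural boundary} of $\phi$ if $\phi$ has no meromorphic continuation along any path that leaves $\B$. We find out in four steps what happens otherwise. Step 1 lifts $R$ to the Riemann surface of $\phi$. Step 2 identifies this surface, Step 3 fills in its punctures, and Step 4 produces a rational solution of \eqref{general}.
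\\

\noindent
{\em Step 1: Lifting $R$}
\\
Let $X$ be the complete analytic configuration of $\phi$, with poles and algebraic branch points included; see Weyl \cite[\S\S2--3]{Weyl}. It is a connected Riemann surface with a nonconstant holomorphic map $\pi:X\to\sph$ and a meromorphic function $\Phi$, and it has the following properties.
\begin{itemize}
\item[(P1)] Let $x,y$ be meromorphic functions on a connected Riemann surface $Y$, with $x$ nonconstant and $y=\phi\circ x$ on some nonempty open subset of $x^{-1}(\B)$. Then there is a unique holomorphic map $j:Y\to X$ with $\pi\circ j=x$ and $\Phi\circ j=y$.
\item[(P2)] Two distinct points of a fibre of $\pi$, at both of which $\pi$ is unramified, give different germs $\Phi\circ\pi^{-1}$.
\end{itemize}
Taking $Y=\B$ in (P1) gives an open embedding $j_0:\B\to X$ with $\pi\circ j_0={\rm id}$ and $\Phi\circ j_0=\phi$. Next take $Y=X$, $x=R\circ\pi$ and $y=(\Phi-b\circ\pi)/(a\circ\pi)$. By \eqref{general} we have $y=\phi\circ x$ on $j_0(\B)$. We obtain a holomorphic map $T:X\to X$ with
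\begin{equation}\label{lift}
\pi\circ T=R\circ\pi,\qquad \Phi=(a\circ\pi)\,(\Phi\circ T)+b\circ\pi .
\end{equation}
Uniqueness in (P1) gives $T\circ j_0=j_0\circ R$. So $\xi_*:=j_0(v_*)$ is a superattracting fixed point of $T$.

Let $N$ be the countable set formed by the critical values of $\pi$ and of $R\circ\pi$. We claim that
\begin{equation}\label{inj}
\pi(\xi)=\pi(\xi'),\quad T(\xi)=T(\xi')=\eta,\quad\pi(\eta)\notin N\qquad\Longrightarrow\qquad\xi=\xi'.
\end{equation}
Indeed, $\pi$ is then unramified at $\xi$, $\xi'$ and $\eta$. If $\chi$ is the germ at $\eta$, then by \eqref{lift} the germs at $\xi$ and at $\xi'$ both equal $a\cdot(\chi\circ R)+b$, and (P2) applies. It follows from \eqref{inj} that all but countably many points of $X$ have at most $d$ preimages under $T$.
\\

\noindent
{\em Step 2: The type of $X$}
\\
Suppose that $X$ is hyperbolic. The iterates $T^n$ fix $\xi_*$ and do not increase hyperbolic distances, so they form a normal family. They converge to $\xi_*$ near $\xi_*$, and hence on all of $X$ by Vitali's theorem. By \eqref{lift}, $\pi(X)$ is then a connected subset of the basin of $v_*$, and it contains $v_*$. So $\pi(X)\subset\B$, and $\partial\B$ is a natural boundary.

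From now on we assume that $\partial\B$ is not a natural boundary. By the uniformization theorem, $X$ is then a torus or $\sph\setminus P$ with $|P|\le2$. A nonconstant self-map of a torus has no critical points, whereas $\xi_*$ is critical for $T$. Hence $X=\sph\setminus P$.

Since most fibres of $T$ are finite, Picard's theorem shows that $T$ has no essential singularity on $P$. So $T$ is rational, and $\deg T\ge2$ because it has a critical point. As $T(X)\subset X$, we have $T^{-1}(P)\subset P$, so the points of $P$ are exceptional for $T$. Near each of them B\"ottcher's theorem provides a coordinate $\zeta$, with $|\zeta|<\epsilon<\frac12$, in which
\[
T^2(\zeta)=\zeta^D,\qquad D:=(\deg T)^2 .
\]

\noindent
{\em Step 3: The punctures}
\\
We show that $\pi$ and $\Phi$ are meromorphic at $\zeta=0$. Put $Q:=R^2$, and let $\Omega$ be the group of all $\omega$ with $\omega^{D^n}=1$ for some $n$. It is dense in the unit circle. For $0<|\zeta|<\epsilon$ we have
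\begin{equation}\label{semi}
\pi(\zeta^{D^n})=Q^n(\pi(\zeta)).
\end{equation}

Suppose that $\pi(\zeta_0)=v_*$. By \eqref{semi}, $\pi(\omega\zeta_0)$ is an iterated preimage of $v_*$ for every $\omega\in\Omega$. A small neighbourhood of the attracting point $v_*$ contains no iterated preimage other than $v_*$ itself. So $\pi(\omega\zeta_0)=v_*$ for all $\omega\in\Omega$ close to $1$, which is impossible since $\pi$ is nonconstant. Hence $\pi$ omits $v_*$ on the punctured disc. By \eqref{semi} it then omits all iterated preimages of $v_*$ under $Q$.

If $v_*$ is not exceptional there are infinitely many of these, and $\pi$ is meromorphic at $0$ by Picard's theorem. If $v_*$ is exceptional, we may assume after a M\"obius conjugation that $v_*=\infty$ and that $Q$ is a polynomial. Its Green function $G$ is continuous and subharmonic on $\C$, with $G\circ Q=d^2G$ and $G(v)=\log^+|v|+O(1)$. By \eqref{semi}, $G\circ\pi$ is invariant under $\Omega$, and hence under all rotations. Being subharmonic, it is a convex function of $\log|\zeta|$. As $\zeta\to0$ it therefore either stays bounded or tends to $+\infty$. In both cases $\pi$ is meromorphic at $0$.

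Applying \eqref{lift} twice gives
\begin{equation}\label{mahler}
\Phi(\zeta^D)=\alpha(\zeta)\Phi(\zeta)+\beta(\zeta),
\end{equation}
where $\alpha\not\equiv0$ and $\beta$ are rational functions of $\pi$, and so are meromorphic at $0$. Decrease $\epsilon$ until $\alpha$, $1/\alpha$ and $\beta$ are holomorphic for $0<|\zeta|\le\epsilon$. Then $\zeta$ is a pole of $\Phi$ if and only if $\zeta^D$ is one. The set of poles in the punctured disc is thus invariant under $\Omega$. Since it is discrete, it is empty.

Choose $L$ such that $1+|\alpha|+|\beta|\le|\zeta|^{-L}$ on the punctured disc, and put $H(\zeta):=|\zeta|^L(1+|\Phi(\zeta)|)$. By \eqref{mahler}, $H(\zeta^D)\le H(\zeta)$. Every point near $0$ is a $D^n$th power of a point in the compact annulus $(\epsilon/2)^D\le|\zeta|\le\epsilon/2$. So $H$ is bounded near $0$, and $\Phi$ is meromorphic at $0$.
\\

\noindent
{\em Step 4: A rational solution}
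\\
We now know that $T$, $\pi$ and $\Phi$ are rational functions on $\sph$. The average
\[
\phi_0(v):=\frac1{\deg\pi}\sum_{\pi(\xi)=v}\Phi(\xi)
\]
is a rational function of $v$. For all but countably many $v$, the fibres $\pi^{-1}(v)$ and $\pi^{-1}(R(v))$ both consist of $\deg\pi$ points of $X$, and \eqref{inj} shows that $T$ maps the first bijectively onto the second. Averaging \eqref{lift} over $\pi^{-1}(v)$ shows that $\phi_0$ solves \eqref{general}. This completes the proof of the following dichotomy.

\begin{theorem}\label{thm:dich}
Let $\phi$ be a meromorphic solution of \eqref{general} on $\B$. Either $\partial\B$ is a natural boundary of $\phi$, or both of the following hold.
\begin{itemize}
\item[(a)] There are rational functions $T$, $\pi$, $\Phi$ satisfying \eqref{lift}, with $\deg T\ge2$, and a holomorphic map $j_0:\B\to\sph$ with $\pi\circ j_0={\rm id}$ and $\Phi\circ j_0=\phi$. In particular $\phi$ is algebraic.
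\item[(b)] Equation \eqref{general} has a rational solution.
\end{itemize}
\end{theorem}

\noindent
{\bf Remark 2.}
In the second alternative $\phi$ itself need not be rational. For $R(v)=v^2-2$ and $v_*=\infty$, the function $\phi(v)=(v^2-4)^{-1/2}$ satisfies $\phi(v)=v\,\phi(R(v))$.

\section{Natural boundaries and critical amplitudes of the Potts model}\label{sec:potts}

We return to the map $R$ of \eqref{UV}. In Subsection~\ref{sec:nb} we rule out the second alternative of Theorem~\ref{thm:dich}, and in Subsection~\ref{sec:amp} we deduce \eqref{law}.

\subsection{The natural boundary}\label{sec:nb}

\begin{theorem}\label{thm:nb}
For every $q>0$ with $q\ne1$, $\partial\B_-$ is a natural boundary of $\phi_-$ and $\partial\B_+$ is a natural boundary of $\phi_+$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dich} it suffices to show that a rational solution $\phi$ of \eqref{RGder} can exist only for $q=1$. Given such a solution, define
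\[
\sigma(x):={\rm Re}\,{\rm res}_x(\phi\,{\rm d}v)+1_{\{x=\infty\}},\qquad x\in\sph .
\]
The support $F$ of $\sigma$ is finite, and $\sum_x\sigma(x)=1$ by the residue theorem. Let $w(x)$ be the multiplicity of $x$ as a common zero of $U$ and $V$, with $w(\infty)=0$. Then $\sum_xw(x)=m-d$, where $d=\deg R$. Since $\deg U=m-c$ and $\deg_\infty R=c$, we have for all $x\in\sph$
\[
{\rm res}_x\frac{{\rm d}U}{U}=w(x)+1_{\{R(x)=\infty\}}\deg_xR-m1_{\{x=\infty\}}.
\]
Multiplying \eqref{RGder} by ${\rm d}v$ and taking residues therefore gives
\begin{equation}\label{res}
m\sigma(x)=w(x)+\sigma(R(x))\deg_xR .
\end{equation}

We claim that
\begin{equation}\label{support}
\mathcal W\subset F\qquad\text{and}\qquad R^{-1}(F)\subset F .
\end{equation}
If $d=m$, then $w\equiv0$ and this is immediate from \eqref{res}. If $d<m$, take absolute values in \eqref{res} and sum over $x$. This gives $m\sum|\sigma|\le m-d+d\sum|\sigma|$, so $\sum|\sigma|\le1=\sum\sigma$. Hence $\sigma\ge0$, and \eqref{support} again follows from \eqref{res}.

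So $F$ is a nonempty set of exceptional points. Suppose that $F\subset\{0,\infty\}$. Then $\mathcal W$ is empty and $d=m$. One of the local degrees $\ell$ and $c$ must then equal $m$, which is false. If $F$ had two points they would be the only critical points, that is, $0$ and $\infty$. Therefore $F=\{v_0\}$ with $v_0\in\C\setminus\{0\}$.

Every zero of $V-v_0U$ lies in $\mathcal W\cup R^{-1}(v_0)$, and so equals $v_0$ by \eqref{support}. Hence
\[
V(v)-v_0U(v)=(v-v_0)^m .
\]
Compare the coefficients of $v^{m-1}$, using \eqref{Vtop} and $\deg U\le m-2$. This gives $v_0=-1$. Setting $v=0$ now gives $q^{s-2}=1$, so $q=1$.
\end{proof}

\subsection{The critical amplitudes}\label{sec:amp}

Let $q>1$. By Koenigs' theorem there is a function $\Psi(z)=v_c+z+O(z^2)$, holomorphic near $0$ and real for real $z$, with $R(\Psi(z))=\Psi(\lambda z)$. Fix $\delta>0$ so small that on $|z|<\lambda\delta$ the function $\Psi$ is univalent and
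\[
g(z):=\log U(\Psi(z))=\sum_{j\ge0}g_jz^j
\]
is holomorphic. For real $z$ with $|z|<\delta$, Equation \eqref{RG} becomes
\[
mf(\Psi(z))=g(z)+f(\Psi(\lambda z)).
\]
A particular solution of this equation is $h(z)+\gamma z^\psi\log|z|$, where
\begin{equation}\label{h}
h(z):=\sum_{j:\,\lambda^j\ne m}\frac{g_jz^j}{m-\lambda^j},\qquad
\gamma:=\begin{cases}-g_\psi/(m\log\lambda)&\text{if $\psi$ is an integer},\\0&\text{otherwise.}\end{cases}
\end{equation}
The series for $h$ converges for $|z|<\lambda\delta$. The difference between $f\circ\Psi$ and this solution is multiplied by $m=\lambda^\psi$ when $z$ is replaced by $\lambda z$. Hence
\begin{equation}\label{decomp}
f(\Psi(z))=h(z)+\gamma z^\psi\log|z|+|z|^\psi A_\pm(\log|z|),\qquad0<\pm z<\lambda\delta,
\end{equation}
with real functions $A_\pm$ of period $\log\lambda$. This is the precise meaning of \eqref{sing}.

Put $\Sigma':=\{z:\ 0<|z|<\lambda\delta,\ \Psi(z)\in\Sigma\}$. This set is nonempty, since $v_c$ is a non-isolated point of $J$. The image of $\Psi$ avoids $\mathcal W$, so for $|z|<\delta$ we have $z\in\Sigma'$ if and only if $\lambda z\in\Sigma'$. We define
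\begin{equation}\label{theta}
\theta_\pm:=\inf_{z\in\Sigma'}|\arg(\pm z)|=\liminf_{v\to v_c,\ v\in\Sigma\setminus\{v_c\}}|\arg(\pm(v-v_c))| .
\end{equation}
The two expressions agree by this invariance and because $\Psi'(0)=1$.

The set $\B_\pm\setminus\Sigma$ is open, by Proposition~\ref{prop:free}, and it contains $\Psi(\pm t)$ for $0<t<\lambda\delta$. Compactness of $[\delta/\lambda,\delta]$ and the invariance of $\Sigma'$ give $\theta_\pm>0$. The sector
\[
\Delta_\pm:=\{z:\ 0<|z|<\lambda\delta,\ |\arg(\pm z)|<\theta_\pm\}
\]
is connected and its image under $\Psi$ avoids $J$. So $\Psi(\Delta_\pm)\subset\B_\pm\setminus\Sigma$. In particular the two sectors are disjoint, and $\theta_++\theta_-\le\pi$.

We continue with the plus sign; the other case is the same with $-z$ in place of $z$. The sector $\Delta_+$ is simply connected and $\phi_+$ is holomorphic on its image, so $f\circ\Psi$ extends holomorphically to $\Delta_+$. By \eqref{decomp} and periodicity, $A_+$ extends holomorphically to the strip $|{\rm Im}\,x|<\theta_+$.

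We claim that $A_+$ extends to no wider strip. By the invariance of $\Sigma'$, there are points of $\Sigma'$ in the annulus $\delta/\lambda\le|z|\le\delta$ that converge to a point $z_1$ with $|\arg z_1|=\theta_+$. Let $v_1:=\Psi(z_1)$, which lies in the closure of $\B_+$. If $A_+$ were holomorphic in a wider strip, then \eqref{decomp} would continue $f\circ\Psi$ holomorphically to a wider sector. Thus $\phi_+$ would continue from $\Psi(\Delta_+)$ to a holomorphic function near $v_1$. There are two cases.
\begin{itemize}
\item If $v_1\notin\B_+$, this contradicts Theorem~\ref{thm:nb}.
\item If $v_1\in\B_+$, then $v_1\in\Sigma$, because $\B_+\setminus\Sigma$ is open. So $v_1$ is a pole of $\phi_+$ by Proposition~\ref{prop:free}, which is again a contradiction.
\end{itemize}

Since $A_+$ is real on the real line, $|a^+_{-n}|=|a^+_n|$. We apply the Cauchy--Hadamard formula to \eqref{Fourier}, viewed as a Laurent series in ${\rm e}^{2\pi{\rm i}x/\log\lambda}$, and arrive at our main result.

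\begin{theorem}\label{thm:amp}
Let $\Gamma$ satisfy {\rm(H1)} and {\rm(H2)}, and let $q>1$. The Fourier coefficients of the amplitudes $A_\pm$ in \eqref{decomp} satisfy \eqref{law}, with $\theta_\pm\in(0,\pi)$ given by \eqref{theta}. In particular neither $A_+$ nor $A_-$ is constant, or even a trigonometric polynomial.
\end{theorem}

\noindent
{\bf Remark 3.}
The oscillation can be stated without the decomposition \eqref{decomp}. For every integer $r>\psi$, the function $|v-v_c|^{r-\psi}f^{(r)}(v)$ has no limit as $v\uparrow v_c$ or as $v\downarrow v_c$. To see this, differentiate \eqref{decomp} $r$ times. Up to sign, the $n$th harmonic is multiplied by $\prod_{j=0}^{r-1}(\psi-j+2\pi{\rm i}n/\log\lambda)$, which is nonzero for $n\ne0$. The change of variable from $z$ to $v$ only adds terms of lower order.
\\

\noindent
{\bf Remark 4.}
The condition $q\ge1$ was used only to obtain a unique repelling fixed point on $(0,\infty)$. Whenever there is such a point, Theorem~\ref{thm:amp} also holds for $0<q<1$.

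\section{Percolation and spontaneous magnetization}\label{sec:other}

We give two more applications of Theorem~\ref{thm:dich}. The first uses part (b) and replaces the trivial free energy at $q=1$. The second concerns a homogeneous equation, for which part (a) is needed.

\subsection{The number of percolation clusters}

Let each edge be open with probability $p$, independently, and let $\kappa(p)$ be the limit of $m^{-n}$ times the expected number of clusters in $\Gamma_n$. Let $R(p)$ now denote the probability that the terminals of $\Gamma$ are connected, and let $u(p)$ be the expected number of clusters of $\Gamma$ that contain no terminal. Both are polynomials of degree at most $m$. Conditioning on which copies of $\Gamma$ connect their terminals gives
\begin{equation}\label{perc}
\kappa(p)=\sum_{j=0}^\infty\frac{u(R^j(p))}{m^{j+1}},\qquad m\kappa(p)=u(p)+\kappa(R(p)).
\end{equation}
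The substitution $v=p/(1-p)$ conjugates $R$ to the map \eqref{UV} with $q=1$. So $0$ and $1$ are superattracting, and there is a unique fixed point $p_c\in(0,1)$, which is repelling. The series \eqref{perc} is holomorphic on the immediate basins $\B_-$ of $0$ and $\B_+$ of $1$.

\begin{theorem}\label{thm:perc}
For every $\Gamma$ satisfying {\rm(H1)} and {\rm(H2)}, $\partial\B_\pm$ is a natural boundary of $\kappa|_{\B_\pm}$. Near $p_c$ the function $\kappa$ has the form \eqref{decomp}, and its amplitudes satisfy \eqref{law} with $\Sigma=J$.
\end{theorem}

\begin{proof}
The second assertion follows from the first as in Subsection~\ref{sec:amp}, with $u$ in place of $\log U$. For the first, we show that the equation in \eqref{perc} has no rational solution $\kappa_0$.

We begin by checking that $\deg R=m$. Add to $\Gamma$ an edge $e$ joining the terminals, and let ${\rm rk}$ be the rank function of the cycle matroid of the new graph. Then $1_{\{S\in\mathcal C\}}=1+{\rm rk}(S)-{\rm rk}(S\cup\{e\})$. Up to sign, the coefficient of $p^m$ in $R$ is therefore
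\[
\sum_{S\in\mathcal C}(-1)^{|S|}=\sum_{S'\subset E(\Gamma)\cup\{e\}}(-1)^{|S'|}\,{\rm rk}(S').
\]
Up to sign, the last sum is Crapo's beta invariant, which is nonzero for every connected matroid with at least two elements \cite{Crapo}. Our matroid is connected, since by (H1) every edge lies on a circuit with $e$.

The set of finite poles of $\kappa_0$ is backward invariant under $R$. If it were nonempty, $R$ would have a finite exceptional point in addition to $\infty$, and hence only one finite critical point. But $0$ and $1$ are both critical. So $\kappa_0$ is a polynomial. Comparing degrees in \eqref{perc} gives $m\deg\kappa_0\le\max(m,\deg\kappa_0)$, so $\kappa_0(p)=\kappa_1+\kappa_2p$ for some constants $\kappa_1,\kappa_2$.

Let $\nu(p)$ be the expected cycle rank of the open subgraph of $\Gamma$. By Euler's formula, $u(p)=s-2-mp+\nu(p)+R(p)$. Substituting this in \eqref{perc} yields
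\[
\nu(p)=(m-1)\kappa_1-(s-2)+(\kappa_2+1)(mp-R(p)).
\]
Both $\nu(p)$ and $R(p)$ are $O(p^2)$ as $p\to0$. Hence the constant term vanishes and $\kappa_2=-1$, so $\nu\equiv0$. This is impossible, because $c\ge2$ forces $\Gamma$ to contain a cycle.
\end{proof}

\subsection{The spontaneous magnetization}

Let $q=2$, let $\Gamma$ be a Migdal--Kadanoff graph, and let $R$ again be the map \eqref{UV}. Fix the Ising spins at both terminals of $\Gamma_n$ to be $+1$. Let $M(v)$ be the limit, as $n\to\infty$, of the expected spin at a uniformly chosen endpoint of a uniformly chosen edge. With $t:=v/(v+2)$, the transfer matrix of a path gives
\begin{equation}\label{mu}
1+R(v)=\left(\frac{1+t^\ell}{1-t^\ell}\right)^c,\qquad
\mu(v):=\frac1\ell\sum_{j=0}^{\ell-1}\frac{t^j+t^{\ell-j}}{1+t^\ell},
\end{equation}
where $\mu(v)$ is the same expected spin for $\Gamma$ itself. If the two terminal spins of a copy of $\Gamma$ differ, the expected spin in that copy vanishes by symmetry. Conditioning on the terminal spins of all copies gives the product formula (cf.\ Bleher and \v{Z}alys \cite{BZ})
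\begin{equation}\label{M}
M(v)=\prod_{j=0}^\infty\mu(R^j(v)),\qquad M(v)=\mu(v)M(R(v)).
\end{equation}
Since $\mu(\infty)=1$, the product is meromorphic on $\B_+$ and positive on $(v_c,\infty)$. Also $0<\mu<1$ on $(0,\infty)$.

Write $\log\mu(\Psi(z))=\sum_{j\ge0}\mu_jz^j$, and put $h_M(z):=\sum_{j\ge1}\mu_jz^j/(1-\lambda^j)$ and $\beta:=-\mu_0/\log\lambda>0$. By \eqref{M}, for small $z>0$,
\begin{equation}\label{Mdecomp}
M(\Psi(z))={\rm e}^{h_M(z)}z^\beta A_M(\log z),
\end{equation}
where $A_M$ is a positive function of period $\log\lambda$.

\begin{theorem}\label{thm:mag}
For every Migdal--Kadanoff lattice, $\partial\B_+$ is a natural boundary of $M$, and $A_M$ has infinitely many nonzero Fourier coefficients.
\end{theorem}

\begin{proof}
Suppose that $\partial\B_+$ is not a natural boundary. Take $T,\pi,\Phi,j_0$ from Theorem~\ref{thm:dich}(a), so that $\Phi=(\mu\circ\pi)(\Phi\circ T)$. Let $\xi_c$ be a limit point of $j_0(v)$ as $v\downarrow v_c$. Then $\pi(\xi_c)=v_c$, and $\Phi(\xi_c)=0$ by \eqref{Mdecomp}.

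At a pole of $\mu$ we have $t^\ell=-1$, so $R=-1$ there by \eqref{mu}. Moreover $R(-1)\in\{-1,\infty\}$. Hence no pole of $\mu$ is an iterated preimage of $v_c$. It follows that $\Phi$ vanishes at every iterated preimage of $\xi_c$ under $T$.

The point $\xi_c$ is not exceptional for $T$. Otherwise it would be a critical fixed point of $T^2$, and $\pi\circ T^2=R^2\circ\pi$ would make $v_c$ a critical point of $R^2$. So the rational function $\Phi$ has infinitely many zeros, which contradicts $M\not\equiv0$.

Finally, if $A_M$ were a trigonometric polynomial, \eqref{Mdecomp} would continue $M\circ\Psi$ along a half-circle to the negative $z$-axis. This axis is mapped outside $\B_+$, contradicting the first assertion.
\end{proof}

\section{Suggestions for further research}\label{sec:further}

Our results leave the following questions open.
\\
(i) Formula \eqref{law} shows that infinitely many harmonics are present, but it does not decide whether a given one is. It would be useful to have a criterion for $a_1^\pm\neq0$.
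\\
(ii) For general $\Gamma$ and $q$, the magnetization and the susceptibility satisfy linear systems rather than scalar equations. Several exponents then occur at $v_c$, and their amplitudes have to be separated from one another.
\\
(iii) Models with several coupling constants lead to rational maps in higher dimension. The uniformization argument of Section~\ref{sec:dich} does not apply to them.

\end{document}
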